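# On the accuracy and the complexity of solving Prony systems in two variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Prony system asks for the nodes and magnitudes of a sum of Dirac masses, given its moments. In one variable it is solved by linear algebra, and its local accuracy is governed by the node separation and the magnitudes. We show that both facts fail in two variables, even under almost quadratic oversampling. Unless NP = RP, no polynomial-time algorithm locates positive point sources to within a fixed fraction of the Rayleigh length. This holds even if the magnitudes are comparable, the nodes are a fixed fraction of the Rayleigh length apart, and the data determine the sources with a polynomial condition number. Other sources with the same separation and magnitudes are uniquely determined, but only with an exponentially small Hölder exponent. For complex nodes and magnitudes, exact solvability is NP-hard. In particular, computing the Waring rank of a ternary form is NP-hard.

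## 1 Introduction

### 1.1 Problem definition

Let $\mathbb T=\mathbb R/\mathbb Z$. We study the system

$$\sum_{i=1}^{K}a_i e^{-2\pi\imath\,\alpha\cdot\xi_i}=m_\alpha,\qquad \alpha\in\mathbb Z^2,\ |\alpha|\le N, \tag{1.1}$$

for the *nodes* $\xi_i\in\mathbb T^2$ and the *magnitudes* $a_i$. The left-hand side is the moment vector $m(\mu)$ of the measure $\mu=\sum a_i\delta_{\xi_i}$, and $1/N$ is the Rayleigh length. Except in Section 6 the magnitudes are positive, as in incoherent imaging. We write $\mathcal M_K$ for the set of positive measures with at most $K$ atoms.

Batenkov and Yomdin [5] studied the univariate system, with multiple nodes allowed, and proposed the best possible accuracy as a benchmark for solution methods. They proved that the local accuracy is linear in the noise, with a constant governed by the separation and the magnitudes. They also observed that the standard global methods fell short of this benchmark, and asked about the global accuracy and the effect of oversampling. The program behind these questions, Algebraic Sampling, is also aimed at signals of several variables [4].

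**Definition 1.1.** For measures $\mu,\mu'$ with exactly $K$ atoms, let $\operatorname{dist}(\mu,\mu')$ be the minimum, over all matchings of their atoms, of $\max_i\max(N|\xi_i-\xi_i'|,|a_i-a_i'|)$. Put $\operatorname{dist}=\infty$ if $\mu'$ has fewer atoms. The *best possible accuracy* at $\mu$ is
$$\mathcal{ACC}(\mu,\varepsilon)=\sup\{\operatorname{dist}(\mu,\mu'):\ \mu'\in\mathcal M_K,\ |m(\mu')-m(\mu)|\le\varepsilon\}.$$

Up to factors of two in the value and in $\varepsilon$, this is the global accuracy function of [5] for our class of measures, maximized over the rescaled parameters. We ask three questions in two variables.

1. Can an efficient algorithm come close to the best possible accuracy?
2. Do separation and magnitudes control this accuracy when the solution is unique?
3. How much oversampling is needed for the answers to be positive?

### 1.2 Related work

In one variable, Moitra [17] found the separation threshold for stable polynomial-time recovery. The min-max error for clustered nodes was determined in [3], and Katz, Diab and Batenkov [15] proved that Prony's method attains the corresponding rates.

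In several variables, the Prony method recovers every $K$-atomic measure when $N\ge K$ [16]. For larger $K$, stability and efficient algorithms are known when the nodes are separated by a large enough multiple of $1/N$ [7, 8, 13]. Diab and Batenkov [10] recently obtained min-max bounds for multivariate clusters, with numerical evidence that two-dimensional ESPRIT attains them.

The hardness results known to us use freedoms that (1.1) does not have. These include an arbitrary measurement matrix [18], a growing dimension [6, 19], and X-ray data of lattice sets [11]. In particular, Shitov [19] proved that Waring rank is NP-hard when the number of variables grows. We know of no such result for a fixed number of variables. For binary forms the rank is computed by Sylvester's algorithm [9].

### 1.3 Notation

The symbol $|\cdot|$ denotes the maximum norm, or the corresponding distance on the torus. The letter $C$ denotes absolute constants. We write $X\lesssim Y$, or $X=O^*(Y)$, if $|X|\le N^CY$. A quantity is *small* if it is at most $N^{-C}$ for a sufficiently large $C$.

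Given $\eta>0$, we call a measure with $K$ atoms *$\eta$-admissible* if
$$K\le N^{1+\eta},\qquad \tfrac15\le a_i\le 2,\qquad |\xi_i-\xi_j|\ge\frac1{7N}\quad(i\ne j).$$
For such a measure, (1.1) has more than $K^{2-2\eta}$ equations and $3K$ unknowns.

### 1.4 Summary of results

Our results hold for every $\eta>0$.

1. **The best possible accuracy cannot be attained efficiently** (Theorem 5.2). Unless NP = RP, no polynomial-time algorithm finds the nodes to within $1/(500N)$ for all $\eta$-admissible measures with $\mathcal{ACC}(\mu,\varepsilon)\le N^C\varepsilon$. This is so even for exponentially accurate data.
2. **Separation and magnitudes do not control the accuracy** (Theorem 5.3). Some $\eta$-admissible measures are uniquely determined by their moments, yet have $\mathcal{ACC}(\mu,\varepsilon)\ge N^{-C}\varepsilon^{\theta}$ with $\theta\le2^{-K^\gamma}$, where $\gamma=\gamma(\eta)>0$.
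3. **There is no efficient exact Prony method in two variables unless P = NP** (Theorem 6.1). Solvability with complex nodes and magnitudes is NP-hard, and so is the Waring rank of ternary forms.

For $K\le N$ the system is solved by linear algebra and the accuracy is linear in $\varepsilon$ (Section 7). So the exponent $1+\eta$ cannot be lowered to $1$.

The proofs share one mechanism. The data force the nodes onto a union of lines, and on each line we obtain a univariate Prony system. The data do not say how the mass at a crossing is shared between the lines through it. We use these shares as the unknowns of a system of equations of our choice.

## 2 Quadratures on a circle

Let $N$ be odd, $L=N+1$ and $G=\{0,1/L,\dots,N/L\}$. For $g\in G$ put
$$\ell_g(t)=\frac1L\sum_{r=0}^{N}e^{2\pi\imath(r-N/2)(t-g)}=\frac{\sin\pi L(t-g)}{L\sin\pi(t-g)} .$$
These functions change sign under $t\mapsto t+1$, so we represent points of $\mathbb T$ in $[0,1)$. They satisfy $\ell_g(g')=\delta_{gg'}$ and $\sum_g\ell_g^2=1$.

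Each product $\ell_g\ell_{g'}$ is a trigonometric polynomial of degree at most $N$ whose coefficients have total modulus at most $1$. Conversely, each $e^{2\pi\imath\alpha t}$ with $|\alpha|\le N$ is a combination of these products with coefficients of modulus $1$. To see this, split it into two exponentials with frequencies of the form $r-N/2$ and interpolate both. Hence the moments of a measure $\nu$ up to order $N$ are equivalent to its *Gram matrix* $(\int\ell_g\ell_{g'}\,d\nu)_{g,g'}$.

For positive weights $w=(w_g)_{g\in G}$ write $v_g=1/w_g$ and
$$k_w(t,t')=\sum_g v_g\ell_g(t)\ell_g(t'),$$
$$F_w(t)=\frac1L\sum_g v_g\cot\pi(t-g)=\cot\pi Lt+\frac1L\sum_g(v_g-1)\cot\pi(t-g).$$
The formula for a difference of cotangents gives, for $t,t'\notin G$,
$$k_w(t,t')=\frac{\sin\pi Lt\,\sin\pi Lt'}{L\sin\pi(t-t')}\bigl(F_w(t')-F_w(t)\bigr),\qquad k_w(t,t)=-\frac{\sin^2\pi Lt}{\pi L}F_w'(t). \tag{2.1}$$

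The next lemma is a form of the classical Szegő quadrature [14].

**Lemma 2.1.** *Let $z\notin G$. The level set $\Lambda=\{t:F_w(t)=F_w(z)\}$ has exactly one point in each gap of $G$. The measure*
$$Q_{w,z}=\sum_{t\in\Lambda}\frac{\delta_t}{k_w(t,t)}$$
*has the same moments up to order $N$ as $\sum_gw_g\delta_g$, and its magnitudes lie between $\min w_g$ and $\max w_g$.*

*Proof.* In each gap $F_w$ decreases from $+\infty$ to $-\infty$. Let $E=(\ell_g(t))_{t\in\Lambda,\,g\in G}$. By (2.1), $E\operatorname{diag}(v)E^T=\operatorname{diag}(k_w(t,t))$. Since $E$ is square, inversion gives $E^T\operatorname{diag}(1/k_w(t,t))E=\operatorname{diag}(w)$, so the two Gram matrices agree. Finally, $k_w(t,t)$ is a convex combination of the $v_g$. ∎

We also need a stable converse.

**Lemma 2.2.** *Let $\nu=\sum\lambda_t\delta_t$ be a positive measure whose Gram matrix is within $\varepsilon$ of $\operatorname{diag}(w)$ in the operator norm, where $w_g\ge w_0>0$ and $2\varepsilon\le w_0$. Then $\nu$ has at least $L$ atoms. If it has exactly $L$, then for all atoms $t,t'$,*
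$$|k_w(t,t')-\delta_{tt'}/\lambda_t|\le2\varepsilon/w_0^2 .$$

*Proof.* The Gram matrix $H=E^T\operatorname{diag}(\lambda)E$ is invertible, so $E$ has at least $L$ rows. If $E$ is square, then $EH^{-1}E^T=\operatorname{diag}(1/\lambda)$. The rows of $E$ are unit vectors, and $\|H^{-1}-\operatorname{diag}(v)\|\le2\varepsilon/w_0^2$. ∎

## 3 Encoding an algebraic system

### 3.1 The model system

Let $M\ge2n$ be even, $A_{ij}\in[1,2]$ and $b_i\in[0,4n]$. Our *model system* is
$$\sum_{j=1}^nA_{ij}\,x_j^{(-1)^i}=b_i\quad(0\le i<2M),\qquad x\in(0,\infty)^n. \tag{3.1}$$
Half of the equations are linear in the $x_j$, and half are linear in the $1/x_j$. We denote by $\operatorname{res}(x)$ the largest modulus of their residuals. The use of addition and inversion as the only operations goes back to Abrahamsen, Adamaszek and Miltzow [1].

Let $L$ be an odd multiple of $2M$ with $L\ge C_0M^2$, where $C_0$ is a large absolute constant. Put
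$$p_i=\frac i{2M}\quad(0\le i<2M),\qquad z_r=\frac{4r+1}{4M}\quad(0\le r<M),\qquad z_*=z_{M/2}.$$
Each $p_i$ belongs to $G$, and each $z_r$ is the midpoint of a gap of $G$. The *rows* are the circles $\mathbb T\times\{p_i\}$ for $0\le i<2M$. The *columns* are the circles $\{p_j\}\times\mathbb T$ for $1\le j\le n$. We call both *lines*. Each column will carry one unknown, and each row will impose one equation.

**Lemma 3.1.** *For $u\in\mathbb R^{2M}$ let $U_{rr'}=\sum_iu_i\ell_{p_i}(z_r)\ell_{p_i}(z_{r'})$. If $u_i=(-1)^i$, then $U=0$. Conversely, if all $|U_{rr'}|\le\varepsilon$, then $u_i=(-1)^is+O^*(\varepsilon)$ for some real $s$.*

*Proof.* Let $h_r(t)=\sin\pi M(t-z_r)/(M\sin\pi(t-z_r))$. These are the functions of Section 2 for the $M$-point grid $\{z_r\}$. Since $\sin^2\pi M(p_i-z_0)=\frac12$,
$$\ell_{p_i}(z_r)\ell_{p_i}(z_{r'})=\pm\frac{2M^2}{L^2}\,h_r(p_i)h_{r'}(p_i),$$
with a sign independent of $i$. The products $h_rh_{r'}$ have degree at most $M-1$, so the alternating vector annihilates them. Conversely, the hypothesis gives $\sum_iu_ie^{2\pi\imath\alpha p_i}=O^*(\varepsilon)$ for $|\alpha|\le M-1$. On $2M$ equispaced points only the frequency $M$ remains. ∎

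### 3.2 The measurement vector

For $1\le j\le n$ we have $\frac14<z_*-p_j<\frac12$. Therefore
$$W_{ij}=\frac{1}{\sqrt{A_{ij}}\,\sin\pi(z_*-p_j)}\in\bigl[1/\sqrt2,\sqrt2\bigr].$$
Given $x\in(0,\infty)^n$, put $s_j=(1-x_j)/(1+x_j)$ and $\sigma_{ij}=1+(-1)^is_j$. Then $1/\sigma_{ij}=(1+x_j^{(-1)^i})/2$.

We attach a weight vector $w=w(x)$ on $G$ to every line by prescribing $v=1/w$. At the crossing of row $i$ and column $j$ we take
$$v^{\rm col}_j(p_i)=\frac1{W_{ij}}+\sigma_{ij},\qquad v^{\rm row}_i(p_j)=\frac1{W_{ij}}+\frac1{W_{ij}^2\sigma_{ij}}. \tag{3.2}$$
A direct calculation gives
$$w_j^{\rm col}(p_i)+w_i^{\rm row}(p_j)=W_{ij}\quad\text{for every }x. \tag{3.3}$$

**Rows.** At all other points of a row we take $v=1$. Since $\ell_{p_j}(z_*)^2=A_{ij}W_{ij}^2/L^2$, on row $i$ we have
$$k_w(z_*,z_*)=\frac1{\beta_i}+\frac1{2L^2}\Bigl(\sum_jA_{ij}x_j^{(-1)^i}-b_i\Bigr). \tag{3.4}$$
This identity defines a number $\beta_i$ that is independent of $x$. It satisfies $1/\beta_i=1+O(M/L^2)$, so $\beta_i\in[\frac12,2]$.

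**Columns.** On column $j$ we take $v=1+\zeta_{jr}$ at the points $g_r=z_r+1/(2L)$, and $v=1$ at the remaining points. We choose the $\zeta_{jr}$ so that $F_w(z_r)=0$ for all $r$ when $s_j=0$. This means
$$\sum_{r'}\zeta_{jr'}\cot\pi(z_r-g_{r'})=-\sum_iW_{ij}^{-1}\cot\pi(z_r-p_i).$$
The diagonal entries of this linear system have modulus at least $L/2$. The off-diagonal row sums and the right-hand sides are $O(M^2)$. Hence there is a solution with $\zeta_{jr}=O(M^2/L)$.

By (2.1), the matrix $(k_w(z_r,z_{r'}))$ is diagonal when $s_j=0$. By Lemma 3.1 it does not depend on $s_j$. So on column $j$, for every $x$,
$$k_w(z_r,z_{r'})=\delta_{rr'}/\beta_{jr},\qquad F_w(z_r)=F_w(z_0), \tag{3.5}$$
with constants $\beta_{jr}\in[\frac15,2]$.

**The data.** Let $\Omega$ be the sum, over all lines, of the measures $\sum_gw_g\delta_g$ placed on those lines. By (3.3), $\Omega$ does not depend on $x$. Put
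$$\Gamma=\sum_i\beta_i\delta_{(z_*,p_i)}+\sum_{j,r}\beta_{jr}\delta_{(p_j,z_r)},$$
$$m=m(\Omega-\Gamma),\qquad K=2M(L-1)+n(L-M). \tag{3.6}$$
For rational $A$ and $b$, the vector $m$ can be computed to any polynomial number of digits in polynomial time.

### 3.3 The encoded measures

For $x\in[\frac12,2]^n$ define $\mu_x$ as follows. On each row take $Q_{w,z_*}$ and delete the atom at $z_*$. On each column take $Q_{w,z_0}$ and delete the atoms at $z_0,\dots,z_{M-1}$, which are present by (3.5).

**Proposition 3.2.** *Let $x\in[\frac12,2]^n$.*

1. *We have $|m(\mu_x)-m|\le\operatorname{res}(x)$.*
2. *The measure $\mu_x$ has $K$ atoms with magnitudes in $[\frac15,2]$. Along its line, each node is at least $1/(6L)$ away from $G$. The nodes are $1/(7N)$-separated.*
3. *The node of row $0$ in the gap to the right of $p_j$ is $p_j+\theta/L$, where*
$$1-\pi\theta\cot\pi\theta=\frac1{W_{0j}}+\frac{1+x_j}{2W_{0j}^2}+O(M^2/L). \tag{3.7}$$

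*Proof.* Here $\sigma_{ij}\in[\frac23,\frac43]$, so all $v_g\in[\frac12,5]$. Lemma 2.1 gives the bounds on the magnitudes. It also shows that $\mu_x$ has the moments of $\Omega-\Gamma$, except that each $\beta_i$ is replaced by $1/k_w(z_*,z_*)$. Part 1 now follows from (3.4).

On each line there are at most $3M$ *exceptional* points of $G$, namely the crossings and the $g_r$. They are at least $1/(8M)$ apart, and $v=1$ elsewhere. The level $F_w(z_*)$ or $F_w(z_0)$ is $O(M^2/L)$.

Write a node as $g\pm\theta/L$, where $\theta>0$ and $g$ is the nearest exceptional point. The other exceptional points contribute $O(M^2/L)$ to $F_w$, so
$$\cot\pi\theta+\frac{v_g-1}{\pi\theta}=O(M^2/L).$$
If $\theta>1$, this gives $|\cot\pi\theta|<\sqrt3$. If $\theta<1$, it gives $\pi\theta\cot\pi\theta\in[-4.1,0.6]$, and hence $\frac16<\theta<\frac56$. In both cases the node is at least $1/(6L)$ away from $G$. The separation follows, because the nodes of a line interlace with $G$ and all lines lie at positions in $G$. The same equation gives (3.7). ∎

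## 4 Stability of the encoding

We now show that every measure in $\mathcal M_K$ that nearly fits the data comes from an approximate solution of (3.1).

**Lemma 4.1.** *Let $\mu'\in\mathcal M_K$ be supported on the lines, and let $|m(\mu')-m|\le\varepsilon$ with $\varepsilon$ small.*

1. *The measure $\mu'$ has exactly $K$ atoms, and it determines a point $x\in(0,\infty)^n$ with $\operatorname{res}(x)\lesssim\varepsilon$.*
2. *If $x^0\in[\frac12,2]^n$ solves (3.1) and $\delta=|x-x^0|$ is small, then $\operatorname{dist}(\mu_{x^0},\mu')\lesssim\varepsilon+\delta$.*

*Proof.* Split $\mu'+\Gamma$ into positive measures $\nu_i^{\rm row}$ and $\nu_j^{\rm col}$ on the lines, assigning atoms at crossings to the rows. Together these measures have at most $K+2M+nM=(2M+n)L$ atoms. The moments of their sum are within $\varepsilon$ of those of $\Omega$.

*The Gram matrices.* Put $\omega_{ij}=\int\ell_{p_i}^2\,d\nu_j^{\rm col}$. Integrate the functions
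$$\ell_g(t_1)\ell_{g'}(t_1)\,\ell_{p_i}(t_2)^2\qquad\text{and}\qquad\ell_{p_j}(t_1)^2\,\ell_g(t_2)\ell_{g'}(t_2)$$
against $\mu'+\Gamma-\Omega$. Each integral has modulus at most $\varepsilon$. The first function vanishes on every row except row $i$, and it vanishes on column $j$ unless $g=g'=p_j$. The second behaves symmetrically.

It follows that the Gram matrix of every line is entrywise within $\varepsilon$ of a diagonal matrix $\operatorname{diag}(w')$. Away from the crossings, $w'$ consists of the weights fixed in Section 3.2. At a crossing, $w'$ equals $\omega_{ij}$ on the column and $W_{ij}-\omega_{ij}$ on the row.

*Counting atoms.* We have $\ell_g(z_r)^2\ge L^{-2}$ for all $g$ and $r$. By positivity, the atoms of $\Gamma$ alone force
$$\omega_{ij}\ge\frac1{5L^2},\qquad W_{ij}-\omega_{ij}\ge\frac1{2L^2}-\varepsilon\ge\frac1{5L^2}. \tag{4.1}$$
So Lemma 2.2 applies, and every line carries at least $L$ atoms. By the total count, every line carries exactly $L$. Moreover, $\mu'$ has exactly $K$ atoms and shares none with $\Gamma$. For any two atoms $t,t'$ of one line,
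$$k_{w'}(t,t')=\delta_{tt'}/\lambda_t+O^*(\varepsilon). \tag{4.2}$$

*The unknowns.* On column $j$, apply (4.2) to the atoms $z_r$ and subtract (3.5) at $s_j=0$. Lemma 3.1 gives a real $s_j$ with
$$1/\omega_{ij}=1/W_{ij}+1+(-1)^is_j+O^*(\varepsilon).$$
By (4.1), $1/\omega_{ij}-1/W_{ij}\ge1/(10L^2)$. Hence $1\pm s_j\ge1/(20L^2)$, and $x_j=(1-s_j)/(1+s_j)$ is positive.

By (3.2), (3.3) and (4.1), the reciprocals of $w'$ and $w(x)$ differ by $O^*(\varepsilon)$ on every line. Now (4.2) at the atom $z_*$, together with (3.4), gives $\operatorname{res}(x)\lesssim\varepsilon$. This proves part 1.

*The nodes.* Fix a line and let $w=w(x^0)$. Then (4.2) holds for $k_w$ with error $O^*(\varepsilon+\delta)$. Let $z$ be $z_*$ on a row and $z_0$ on a column, and let $\Lambda$ be the support of $Q_{w,z}$.

For $t\notin G$ let $\hat t$ be the point of $\Lambda$ in the same gap. Since $k_w(t,t)\ge\frac12$, formula (2.1) gives $|F_w'|\ge\frac12|(\cot\pi Lt)'|$. Integrating from $\hat t$ to $t$ and using (2.1) again,
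$$|k_w(t,z)|\ge\frac{|\sin\pi Lt|}{2L}\,\bigl|\cot\pi Lt-\cot\pi L\hat t\,\bigr|\ge\frac{|\sin\pi L(t-\hat t)|}{2L}\ge0.3\,|t-\hat t| .$$
The last step uses $L|t-\hat t|\le\frac56$. The resulting bound extends to $t\in G$ by continuity.

By (4.2), every atom of the line is therefore within $O^*(\varepsilon+\delta)$ of $\Lambda$. Two atoms cannot be near the same $\hat t$, because $k_w(\hat t,\hat t)\ge\frac12$ would contradict (4.2). We obtain a bijection between the atoms and $\Lambda$ that fixes the atoms of $\Gamma$. The diagonal case of (4.2) shows that the magnitudes also agree up to $O^*(\varepsilon+\delta)$. ∎

**Lemma 4.2.** *Let $\mu'=\sum a_i'\delta_{\xi_i'}\in\mathcal M_K$ satisfy $|m(\mu')-m|\le\varepsilon\le1$. Let $\rho_i$ be the distance from $\xi_i'$ to the union of the lines. Then $\sum a_i'\rho_i^4\lesssim\varepsilon$. Moving every atom to the nearest line changes the moments by $O^*(\varepsilon^{1/4})$.*

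*Proof.* Let $X=\{p_1,\dots,p_n\}$ and $\varphi=\sum_{g\in G\setminus X}\ell_g^2$. Then $\varphi$ vanishes on $X$, and
$$\varphi(t)\ge\frac4{\pi^2}\operatorname{dist}(t,X)^2 .$$
Indeed, if the grid point nearest to $t$ is not in $X$, its term is at least $4/\pi^2$. Otherwise the other endpoint $g$ of the gap is not in $X$, and $|\ell_g(t)|\ge|\sin\pi Lt|/\pi$.

Define $\psi$ in the same way for the set of all $p_i$. The product $\varphi(t_1)\psi(t_2)$ vanishes on the support of $\Omega-\Gamma$, so its integral against $\mu'$ is at most $L^2\varepsilon$. This proves the first claim. The total mass of $\mu'$ is $O^*(1)$, so Hölder's inequality gives $\sum a_i'\rho_i\lesssim\varepsilon^{1/4}$, which proves the second. ∎

We can now transfer accuracy statements from the model system to the Prony system.

**Theorem 4.3.** *Suppose that (3.1) has exactly one solution $x^0$, and that $x^0\in[\frac12,2]^n$. Let $\mu=\mu_{x^0}$.*

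1. *The measure $\mu$ is the only one in $\mathcal M_K$ with moments $m$.*
2. *Suppose that, for an absolute constant $C_1$, we have $|x-x^0|\le C_1\operatorname{res}(x)$ whenever $\operatorname{res}(x)\le1/C_1$. Then $\mathcal{ACC}(\mu,\varepsilon)\lesssim\varepsilon$ for all small $\varepsilon$.*
3. *For all $x\in[\frac12,2]^n$ we have $|x-x^0|\lesssim\mathcal{ACC}(\mu,\operatorname{res}(x))+\operatorname{res}(x)$.*

*Proof.* Part 1 follows from Proposition 3.2 and from Lemmas 4.1 and 4.2 with $\varepsilon=0$.

For part 2, let $\mu'\in\mathcal M_K$ fit the data to within $\varepsilon$, and put $\delta=\operatorname{dist}(\mu,\mu')$. By Lemmas 4.1 and 4.2, the projection of $\mu'$ onto the lines has $K$ atoms and is within $O^*(\varepsilon^{1/4})$ of $\mu$. In particular all $a_i'\ge\frac1{10}$, so all $\rho_i\lesssim\varepsilon^{1/4}$. Thus $\delta\lesssim\varepsilon^{1/4}$.

To improve this bound, take a node $(t^0,p_i)$ of $\mu$ on a row with weights $w$, and consider
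$$\chi(t_1,t_2)=k_w(t_1,t^0)\,\sin^2(2\pi Mt_1)\,\cos\pi(t_1-t^0)\cdot\ell_{p_i}(t_2)\,\ell_{p_i+1/L}(t_2).$$
This is a trigonometric polynomial of degree at most $N$ in each variable. It vanishes on row $i$. It vanishes to second order on the other rows, on the columns, and at the other nodes of row $i$. At $(t^0,p_i)$ we have $|\partial_2\chi|\ge N^{-C}$, by part 2 of Proposition 3.2.

Since $\int\chi\,d\mu=0$, we have $\int\chi\,d\mu'=O^*(\varepsilon)$. By Taylor's formula, the atom of $\mu'$ matched with $(t^0,p_i)$ is within $O^*(\varepsilon+\delta^2)$ of row $i$. Exchanging the coordinates gives the same bound for the columns.

Projection onto the lines therefore changes the moments by only $O^*(\varepsilon+\delta^2)$. Lemma 4.1 now gives $\delta\lesssim\varepsilon+\delta^2$. Since $\delta$ is small, $\delta\lesssim\varepsilon$.

For part 3, Proposition 3.2 gives $\operatorname{dist}(\mu,\mu_x)\le\mathcal{ACC}(\mu,\operatorname{res}(x))$. We may assume that this distance is at most $\frac17$. Then the optimal matching pairs the atoms on row $0$ with each other. By Lemma 2.1, $w_0^{\rm row}(p_j)$ is the integral of $\ell_{p_j}^2$ against these atoms, plus $\ell_{p_j}(z_*)^2/k_w(z_*,z_*)$. Using (3.4), its values at $x$ and at $x^0$ differ by $O^*(\operatorname{dist}(\mu,\mu_x)+\operatorname{res}(x))$. By (3.2), this weight is a bi-Lipschitz function of $x_j\in[\frac12,2]$. ∎

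## 5 Best possible accuracy

The coefficients in (3.1) must all lie in $[1,2]$. The following observation lets us use sparse systems instead.

**Lemma 5.1.** *Consider a group of linear equations in the $x_j$ and a group of linear equations in the $1/x_j$, all with coefficients in $[-2,2]$. Suppose that in each group some linear combination $P$ of the equations has all its coefficients in $[\frac54,\frac74]$. Then there is an equivalent system of the form (3.1), apart from the condition on the $b_i$, such that the original residuals are at most $16\operatorname{res}(x)$.*

*Proof.* Replace each equation $E$ by $P+E/8$, and add $P$ itself. Repeat equations until both groups have the same even size $M\ge2n$. ∎

In both applications below, $b_i\in[0,4n]$ by inspection. Given $\eta$, we take $L$ polynomial in $M$ and large enough that $6M\le N^\eta$. Then $K\le N^{1+\eta}$, and every $\mu_x$ is $\eta$-admissible.

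In the next theorem an algorithm receives $N$, $K$ and rational approximations of the moments with error at most $2^{-N}$. The proof is the same for any polynomial number of digits.

**Theorem 5.2.** *There is an absolute constant $C$ such that the following hold for every $\eta>0$.*

1. *It is NP-hard to distinguish the moments of an $\eta$-admissible measure with $K$ atoms from a vector at distance at least $N^{-C}$ from $m(\mathcal M_K)$.*
2. *Consider the $\eta$-admissible measures $\mu$ that satisfy*
$$\mathcal{ACC}(\mu,\varepsilon)\le N^C\varepsilon\qquad\text{for all }0\le\varepsilon\le N^{-C}. \tag{5.1}$$
*Suppose that a randomized polynomial-time algorithm, for every such $\mu$, returns with probability at least $\frac23$ a finite set within Hausdorff distance $1/(500N)$ of the nodes. Then NP = RP.*

*Proof.* Take a Boolean circuit made of NAND gates. Introduce a bit for each input and each gate output, and one auxiliary bit for each gate. For a gate with inputs $y_1,y_2$, output $y_3$ and auxiliary bit $y_4$, impose
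$$y_1+y_2+2y_3-y_4=2 .$$
This equation holds exactly when $y_3$ is the correct output, and it then determines $y_4$. Require also that the output of the circuit equal $1$. The solutions in bits correspond bijectively to the satisfying assignments.

Represent each bit as $y=(2x-1)/3$, and introduce a second unknown $x'$ with
$$x+x'=\tfrac52,\qquad \frac1x+\frac1{x'}=\tfrac52 . \tag{5.2}$$
These equations force $\{x,x'\}=\{\frac12,2\}$. The bit equations become linear equations in the unknowns $x$. Lemma 5.1 applies, with $P$ equal to $\frac32$ times the sum of the equations (5.2) in each group. We obtain a model system and its data (3.6) in polynomial time.

Suppose that the residual $\rho$ is below a suitable absolute constant. Then (5.2) gives $xx'=1+O(\rho)$, so each pair is within $O(\rho)$ of $(\frac12,2)$ or $(2,\frac12)$. The rounded bits satisfy the bit equations up to $O(\rho)$, and hence exactly. Thus
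$$\text{every point with residual }\rho\text{ is within }O(\rho)\text{ of a solution.} \tag{5.3}$$

If the circuit is satisfiable, Proposition 3.2 gives an admissible measure with moments $m$. If some $\mu'\in\mathcal M_K$ fits $m$ to within $N^{-C}$, then Lemma 4.2, Lemma 4.1 and (5.3) show that the circuit is satisfiable. This proves part 1.

For part 2, suppose that the circuit has exactly one satisfying assignment, corresponding to $x^0$. By (5.3) and Theorem 4.3, the measure $\mu_{x^0}$ satisfies (5.1). Run the algorithm on its moments.

For each $j$, select an output point within $1/(500N)$ of the segment
$$\{(p_j+\theta/L,\,0):\ \tfrac16\le\theta\le\tfrac56\}.$$
Exactly one node lies on this segment, and all the others are at least $1/(6L)$ away from it. So the selected point gives the number $\theta$ in (3.7) with error at most $1/400$.

On $[\frac17,\frac67]$ the derivative of $\pi\theta\cot\pi\theta$ has modulus less than $52$. We therefore know the right-hand side of (3.7) up to $0.13+O(M^2/L)<\frac3{16}$. Its main term changes by at least $\frac38$ between $x_j=\frac12$ and $x_j=2$. Hence we can read off $x^0$, and with it the assignment, which we then verify.

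Valiant and Vazirani [20] give a randomized polynomial-time map on Boolean formulas with two properties. It preserves unsatisfiability, and it makes a satisfiable formula uniquely satisfiable with inverse polynomial probability. Composing it with the procedure above, with a bound on the running time, puts SAT in RP. ∎

By part 1, the best fit by $K$ positive sources cannot be approximated within any factor in polynomial time, up to an additive error $N^{-C}/2$, unless P = NP. Part 2 shows that the difficulty persists when the inverse problem is well posed.

Our second result adapts the classical chain-of-squares example for Łojasiewicz exponents.

**Theorem 5.3.** *For every $\eta>0$ and $q\ge1$ there is an $\eta$-admissible measure $\mu$, with $K$ and $N$ polynomial in $q$, such that:*

1. *$\mu$ is the only measure in $\mathcal M_K$ with its moments;*
2. *$\mathcal{ACC}(\mu,\varepsilon)\ge N^{-C}\varepsilon^{2^{-q}}$ for all sufficiently small $\varepsilon>0$.*

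*Proof.* Use the unknowns $x_i,x_i'$ for $1\le i\le q$, and the equations
$$x_i+x_i'=2\quad(i\le q),\qquad \frac1{x_i}+\frac1{x_i'}-\frac1{4x_{i+1}}=\frac74\quad(i<q),\qquad\frac1{x_q}+\frac1{x_q'}=2 .$$
Lemma 5.1 applies, with $P$ equal to $\frac32$ times the sum of the first group and $\frac74$ times the sum of the second. The equations for $i=q$ force $x_q=x_q'=1$. By descending induction, $x^0=(1,\dots,1)$ is the only solution. Theorem 4.3 gives part 1.

Now put $x_i=1+\delta_i$ and $x_i'=1-\delta_i$, with $\delta_1=\delta\in(0,\frac19]$. Define the remaining $\delta_i$ by
$$\frac1{1+\delta_{i+1}}=1+\frac{8\delta_i^2}{1-\delta_i^2}.$$
All equations except the last then hold, and $9|\delta_{i+1}|\le(9\delta_i)^2$. In the model system,
$$\operatorname{res}(x)\le6\delta_q^2\le(9\delta)^{2^q}=:\varepsilon .$$
Part 3 of Theorem 4.3 gives $\delta\lesssim\mathcal{ACC}(\mu,\varepsilon)+\varepsilon$. Since $\varepsilon=O(\delta^2)$ as $\delta\to0$, part 2 follows. ∎

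If we drop the restriction $K\le N^{1+\eta}$ and take $L$ of order $M^2$, then $K=O(q^3)$. The Hölder exponent is then at most $2^{-cK^{1/3}}$ for an absolute $c>0$.

## 6 Complex nodes and magnitudes

We now drop positivity and return to power moments, as in [5]:
$$\sum_{i=1}^Ka_i\,\xi_{i1}^{\alpha}\,\xi_{i2}^{\beta}=m_{\alpha\beta},\qquad\alpha+\beta\le D,\qquad a_i\in\mathbb C,\ \xi_i\in\mathbb C^2. \tag{6.1}$$
The data define a functional $\mathcal L(x^\alpha y^\beta)=m_{\alpha\beta}$ on polynomials of degree at most $D$, which we identify with ternary forms of deg $D$. Allow nodes in the projective plane. Then the least $K$ for which $\mathcal L$ is a combination of $K$ point evaluations is the Waring rank of
$$\sum_{\alpha+\beta\le D}\frac{D!}{\alpha!\,\beta!\,(D-\alpha-\beta)!}\,m_{\alpha\beta}\,X^\alpha Y^\beta Z^{D-\alpha-\beta}.$$

**Theorem 6.1.** *For every $\eta>0$, the following problems are NP-hard under polynomial-time Turing reductions, even for rational data with $K\le D^{1+\eta}$:*

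1. *deciding whether (6.1) has a solution;*
2. *deciding whether a ternary form of degree $D$ has complex Waring rank at most $K$.*

We reduce from Subset Sum: given positive integers $c_1,\dots,c_n$ and $T$, is there a set $S$ with $\sum_{l\in S}c_l=T$? Put
$$\Delta_S(u)=\prod_{l\in S}(1-c_lu),\qquad\Delta=\Delta_{\{1,\dots,n\}} .$$
The degree of a rational function is its degree as a map of the Riemann sphere.

**Lemma 6.2.** *If $f$ is rational, $f(0)=1$ and $\deg f+\deg(f\Delta)\le n$, then $f=1/\Delta_S$ for some $S$.*

*Proof.* At every finite point, $\operatorname{ord}\Delta\le(\operatorname{ord}f\Delta)_++(\operatorname{ord}f)_-$, with equality only if $\operatorname{ord}f\Delta\ge0\ge\operatorname{ord}f$. Summing over all finite points gives $n\le\deg(f\Delta)+\deg f$. So equality holds everywhere. Hence $1/f$ and $f\Delta$ are polynomials with product $\Delta$. ∎

*Proof of Theorem 6.1.* **The data.** Choose integers of polynomial size
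$$J=2n+2,\qquad M>2(n+1)^2J\ \text{ even},\qquad r>M^2+Mn/2,$$
and put $D=2r+M-1$ and $K=Mr+Mn/2$. Taking $r$ polynomially large ensures $K\le D^{1+\eta}$.

We use the lines $x=i$ for $1\le i\le M$. The first half have *type* $e=0$, and the second half have type $e=1$. Let $\kappa_i=\prod_{i'\ne i}(i-i')^{-1}$. By Lagrange interpolation and a dimension count, for $0\le j\le M-2$,
$$\sum_ii^\alpha d_i=0\ \text{ for }0\le\alpha\le M-2-j\iff d_i=\kappa_i\,p(i)\ \text{ with }\deg p\le j. \tag{6.2}$$

Fix an integer $\lambda$. Let $B_0=1-\lambda u^r$. Let $B_1$ be the Taylor polynomial of $\sqrt\Delta$ of degree $M$, minus $\lambda u^r$. For a power series $R(u)$ define
$$g_e[R]=\frac{u^r}{B_e-u^rR}\equiv\frac{u^r}{B_e}+u^{2r}\frac{R}{\Delta^e}\pmod{u^{2r+M+1}} . \tag{6.3}$$
The congruence holds because $r>M$ and $B_e^2\equiv\Delta^e\pmod{u^{M+1}}$. For a line $i$ of type $e$, set
$$\sum_{\beta\ge0}s^{(i)}_\beta u^{\beta+1}=\kappa_i\,g_e[\Delta^e(1+Tu)],\qquad m_{\alpha\beta}=\sum_ii^\alpha s^{(i)}_\beta .$$
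These rational numbers are computable in polynomial time.

We prove two claims. If the Subset Sum instance is solvable, then (6.1) is solvable for some $\lambda\in\{0,\dots,4(r+n)\}$. If for some $\lambda$ there is a representation with at most $K$ projective nodes, then the instance is solvable. Together they give both parts of the theorem.

**Step 1: from a subset to a solution.** Let $\sum_{l\in S}c_l=T$ and $f=1/\Delta_S=1+Tu+\cdots$. On a line of type $e$ use the series $\kappa_ig_e[\Delta^ef]$. By (6.3), this changes $s^{(i)}_\beta$, for $\beta\le D$, by $\kappa_i$ times a number independent of $i$. This number is zero unless $\beta\ge2r+1$, in which case $\alpha\le M-2$. By (6.2) the moments are unchanged.

As a function of $y=1/u$, the reciprocal $1/g_e[\Delta^ef]$ has degree $r+\deg(\Delta^ef)$. Changing $\lambda$ only shifts it by a constant, and it has at most $2(r+n)$ critical values. So for some $\lambda$ in our range, both functions $g_e[\Delta^ef]$ have only simple poles in $y$. They also vanish at $y=\infty$.

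Their partial fractions give $r+|S|$ nodes on each line of type $0$, and $r+n-|S|$ nodes on each line of type $1$. The total is $K$.

**Step 2: every solution lies on the lines.** Let $\mathcal L=\sum_{z\in\mathcal Z}a_z\delta_z$, with $|\mathcal Z|\le K$ and all $a_z\ne0$. Let $V\subset\mathbb C^{\mathcal Z}$ consist of the restrictions of forms of degree $r$.

Let $\Pi_i(x)$ be the Lagrange polynomials for the points $1,\dots,M$. For $0\le\beta,\beta'\le r-M+1$,
$$\mathcal L\bigl(\Pi_iy^\beta\cdot\Pi_{i'}y^{r-1-\beta'}\bigr)=\delta_{ii'}\,s^{(i)}_{r-1+\beta-\beta'} .$$
This matrix is nonsingular, since $s^{(i)}_\beta=0$ for $\beta<r-1$ and $s^{(i)}_{r-1}=\kappa_i$. Hence $\dim V\ge M(r-M+2)$.

Let $\Phi$ be the degree $M$ equation of the union of the lines. The functional $\mathcal L$ annihilates all multiples of $\Phi$. Suppose that the set $\mathcal Z'$ of nodes off the lines is nonempty. Any $d+1$ points impose independent conditions on forms of degree $d$, so $|\mathcal Z'|\ge D-M+2>r$.

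The multiples of $\Phi$ of degree $D-r=M+r-1$ therefore restrict to a subspace of $\mathbb C^{\mathcal Z}$ of dimension at least $r$. This subspace is orthogonal to $V$ under the nondegenerate form $\sum a_zF(z)F'(z)$. Thus $|\mathcal Z|\ge M(r-M+2)+r>K$, a contradiction.

**Step 3: one rational function on each line.** The common point at infinity of the lines affects only $m_{0D}$, which we do not use. Let line $i$ carry $n_i$ finite nodes $(i,y_l)$, and define $\hat g_i$ by $\kappa_i\hat g_i=\sum_la_l/(y-y_l)$.

Compare the coefficients of $\kappa_i\hat g_i$ with the $s_\beta^{(i)}$. For $\beta\le2r$ they are equal, by the Vandermonde determinant. For $\beta=2r+1+j$ with $0\le j\le J-3$, the differences are $\kappa_ip_j(i)$ with $\deg p_j\le j$, by (6.2). Put
$$\rho^{(x)}(u)=1+Tu+\sum_{j=0}^{J-3}p_j(x)\,u^{j+2} .$$
By (6.3), $\hat g_i\equiv g_e[\Delta^e\rho^{(i)}]\pmod{u^{2r+J}}$. So the rational function $R_i=u^{-r}B_e-1/\hat g_i$ is regular at $u=0$, and
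$$R_i\equiv\Delta^e\rho^{(i)}\pmod{u^J}.$$
Counting the poles of $1/\hat g_i$ gives $n_i\ge\deg\hat g_i=r+\deg R_i$. Hence
$$\sum_i\deg R_i\le Mn/2 . \tag{6.4}$$

**Step 4: from a solution to a subset.** For $0\le d\le n$, say that $x$ has property $(e,d)$ if there are polynomials $P$ and $Q\ne0$ of degree at most $d$ with
$$Q\,\Delta^e\rho^{(x)}\equiv P\pmod{u^J}.$$
This property is expressed by the vanishing of minors of size $d+1$ whose entries have degree at most $J$ in $x$. It therefore holds either for all $x$ or for at most $(n+1)J$ values of $x$.

Let $d_e$ be the least $d$ for which property $(e,d)$ holds for all $x$. Put $d_e=n+1$ if there is no such $d$. All but at most $(n+1)J$ lines of type $e$ have $\deg R_i\ge d_e$. If $d_0+d_1\ge n+1$, then
$$\sum_i\deg R_i\ge\bigl(M/2-(n+1)J\bigr)(n+1)>Mn/2,$$
contrary to (6.4). So $d_0+d_1\le n$.

Take the corresponding pairs $(P_e,Q_e)$ at $x=0$. The polynomial $\Delta P_0Q_1-P_1Q_0$ is divisible by $u^J$ and has degree at most $2n<J$, so it vanishes. Thus $f=P_0/Q_0$ satisfies $f\Delta=P_1/Q_1$, and $\deg f+\deg(f\Delta)\le n$.

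Moreover, $f\equiv\rho^{(0)}\pmod{u^{J-n}}$, so $f=1+Tu+O(u^2)$. By Lemma 6.2, $f=1/\Delta_S$ for some $S$. Comparing the coefficients of $u$ gives $\sum_{l\in S}c_l=T$. ∎

## 7 Comparison with known results

**Few nodes.** Suppose that $K\le N$. Then (1.1) is solved by the multivariate Prony method [16], and the accuracy is linear in the noise. To see the latter, let
$$P_i(t)=\sin^2\pi(t_1-\xi_{i1})+\sin^2\pi(t_2-\xi_{i2}).$$
The product of all the $P_i$ has degree $K$ and vanishes exactly at the nodes, so it forces the support of every positive solution. Multiply $\prod_{j\ne i}P_j$ by $1$, by $\sin2\pi(t_1-\xi_{i1})$ and by $\sin2\pi(t_2-\xi_{i2})$. These test functions show that the magnitudes are unique and that the Jacobian of the moment map is injective. By compactness, $\mathcal{ACC}(\mu,\varepsilon)=O(\varepsilon)$ as $\varepsilon\to0$.

**One variable.** In [5] the critical points of the Prony map are exactly the node collisions and the zeros of the leading magnitudes. Theorem 5.3 shows that no criterion of this kind holds in two variables. Theorem 6.1 separates ternary forms from binary forms in the same way.

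**Global methods.** Theorem 5.2 applies to every polynomial-time method, including subspace methods, convex relaxations and least squares with any efficient initialization. It is consistent with [7, 8], which assume a larger separation constant. It is also consistent with the evidence in [10], where the number of nodes is fixed.

**Techniques.** Confining short decompositions of ternary forms to a curve is a standard device in the study of identifiability; see [2]. Formula (6.3) is one step of the continued fraction behind Padé approximation. Encoding a subset sum as a coefficient of a polynomial with prescribed roots is familiar from the hardness of Reed–Solomon decoding [12].

## 8 Discussion

In two variables, the best possible accuracy and the accuracy attainable in polynomial time are different unless NP = RP. Neither is controlled by the magnitudes and a separation of order $1/N$. About $K^2$ moments restore the univariate behavior, while $K^{2-\eta}$ moments do not.

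These are worst-case results, and the hard configurations lie on lines. Theorems 5.2 and 5.3 measure uniqueness and stability among positive measures. Theorem 6.1 allows arbitrary complex solutions, but makes no claim about conditioning. We do not know whether one family of instances can have both features.

Two further problems remain open. The first is to find the largest separation constant at which Theorem 5.2 holds. The second is to decide whether a similar gap occurs for random nodes.
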